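# Below the log N Barrier for the Gaussian N-Relay Diamond Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Gaussian diamond network with $N$ relays and arbitrary channel gains. Chern and Özgür approximated its capacity within $2\log N$ bits, and Li and Kim lowered the gap to $\log N$. Both results compare a strategy with the cutset bound, and no such comparison can give a smaller leading constant.

In this paper we approximate the capacity of every diamond network within $0.99\log N+O(1)$ bits by an explicit, efficiently computable rate. The strategy adds to partial decode-and-forward a stage in which many relays round their undecoded observations to a common lattice and let the channel average them. The main ingredient is a converse that holds for all relay functions and block lengths: a sum of $N$ relay signals that recovers nearly the full array gain must contain $\Omega(\log N)$ bits of relay noise. The improvement is asymptotic in $N$. Whether a constant gap is possible remains open.

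## I. Introduction

Suppose a source reaches a destination only through $N$ parallel relays, over a Gaussian broadcast channel followed by a Gaussian multiple access channel. The capacity of this diamond network is unknown even for $N=2$, so one asks for an approximation whose error depends on $N$ alone. The results for general networks [3], [4] give an error linear in $N$. Chern and Özgür [1] reduced it to $2\log N$ bits, and Li and Kim [2] to $\log N$ bits. (We quote gaps for complex channels. They halve for real ones.) To our knowledge, no smaller gap is known for arbitrary gains. All of these results measure a strategy against the cutset bound, and that route ends at $\log N$ (Section V-E). Can the capacity itself be approximated more closely?

The difficulty lies in *clusters*, large groups of relays with comparable first-hop gains. Together, $N$ such relays see the source at $N$ times the SNR of any one of them, which is worth $\log N$ bits. Decoding at the relays forfeits these bits. Amplify-and-forward collects them, but it also forwards noise, which buries the signals of other relays. The cutset bound credits the gain and charges nothing for the noise.

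In this paper we show that the gap can be lowered to $0.99\log N+O(1)$ for every choice of gains. We first give a strategy in which a cluster gains a factor $K$ in SNR while its noise costs only $\log K+O(1)$ bits. The noise lies on a lattice, so weaker signals survive underneath it.

We then prove that some such cost is unavoidable. It follows that, away from the noise floor, a code can draw nearly the full gain from a cluster at essentially only one place in the network. One lattice stage and one amplify-and-forward stage then recover a fixed fraction of that gain.

Section II gives the model and Section III the results. Section IV analyzes the strategy, and Section V proves the converse. The appendix proves two lemmas used there.

### A. Related Work

The network goes back to Schein and Gallager [5]. A logarithmic gap was obtained independently of [1] by Sengupta, Wang and Fragouli [6]. Niesen and Diggavi [7] obtained a constant gap for symmetric networks using amplify-and-forward. For general Gaussian relay networks, Wydaeghe [8] shows that no algorithm can guarantee a sublinear gap. Converses that improve on the cutset bound are known for channels with one or two relays and noiseless relay links [9], [10], [12].

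We borrow several ideas. Our digital layers are the degraded message sets of [2], and using the channel to add lattice points follows Nazer and Gastpar [13]. Lemma V.1 is the reverse hypercontractivity method of [10], [11]. The proof of Lemma V.2 uses an innovations argument in the spirit of [18], and the Hoeffding decomposition as it is used for sums in [19]. Lemma V.2 is similar in spirit to the streaming lower bound for the coin problem [14], though we do not use that result.

## II. Model

The complex gains are fixed and known to all nodes. The noises are independent and circularly symmetric Gaussian, and every transmitter has an average power constraint. Let $a_i$ and $b_i$ be the SNRs of the links into and out of relay $i$. We discard relays with a zero gain and assume $N\ge2$. As in [1], a relay may apply any function to its received block. We write $C$ for the capacity and $\overline C$ for the cutset bound.

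After removing phases and rescaling, a block of $n/2$ channel uses is described by vectors in $\mathbb R^n$:
$$Y_i=\sqrt{a_i}\,X+Z_i,\qquad V_i=f_i(Y_i),\qquad Y=\sum_i V_i+Z. \tag{1}$$
The noises are standard Gaussian, $\mathbf E|X|^2\le n$, and $\mathbf E|V_i|^2\le nb_i$.

Logarithms in the proofs are natural. The symbols $\mathsf I,\mathsf h,\mathsf H$ denote $2/n$ times mutual information, differential entropy and entropy. Each $Z(v)$ is a fresh $\mathcal N(0,vI)$ vector. For a set $H$ of relays,
$$A_H=\sum_{i\in H}a_i,\qquad B_H=\sum_{i\in H}b_i,\qquad S_H=\sum_{i\in H}V_i .$$
The constant $c$ and the constants in $O(\cdot)$ are absolute. We write $u\lesssim v$ for $u\le(\log N)^{O(1)}v$.

We use the conditional entropy power inequality (EPI) [20]. We also use the inequality [15]
$$h(P_1+P_2+P_3)+h(P_2)\le h(P_1+P_2)+h(P_2+P_3) \tag{2}$$
for independent random vectors $P_1,P_2,P_3$.

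## III. Main Result

Order the relays so that $a_1\ge\dots\ge a_N$. Put $s_0=0$ and $s_i=\sqrt{b_1}+\dots+\sqrt{b_i}$. A *level* is a number $s\in\{1,2,4,\dots\}$, thought of as an amplitude at the destination. Define
$$\Lambda(s)=\{i:s_i\le s\},\qquad a(s)=\max_{i\notin\Lambda(s)}a_i ,$$
with $a(s)=0$ if $\Lambda(s)$ contains every relay. The relays in $\Lambda(s)$ cannot exceed amplitude $s$, even by beamforming.

**Definition III.1.** Given $q>0$ and $K\ge1$, let $\mathcal L$ be the set of levels with $4s^2\le qK$. Let $\sigma$ be a level or $0$, and let $\delta\ge\max(2,4\sigma)$ be a level or $\infty$. Put
$$\mathcal A=\{s\in\mathcal L: s>\sigma,\ s\notin[\delta,\delta K)\}.$$
The pair $(q,K)$ is *feasible* if for some such $\sigma$ and $\delta$,
$$\sum_{s\in\mathcal A}\frac{qK}{s^2a(s)}\le3, \tag{3}$$
$$\sum_{i:\,a_i\ge q/(\sigma^2K)}\min\Big\{\sqrt{b_i},\frac1{\sigma K}\Big\}\ge\sigma K\qquad\text{(void if }\sigma=0), \tag{4}$$
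$$\sum_{i:\,a_i\ge q/(\delta^2K)}\min\Big\{1,\frac{b_i}{\delta^2}\Big\}\ge K\qquad\text{(void if }\delta=\infty). \tag{5}$$
Let $R$ be the largest value of $\log q$ over $q\in2^{\mathbb Z}$ for which $(q,N^{0.02})$ is feasible.

**Theorem III.2.** If $(q,K)$ is feasible, then $C\ge\log q-c$.

**Theorem III.3.** For every $N$ and all channel gains,
$$R-c\le C\le R+0.99\log N+c .$$

**Remark III.4.** A direct search finds $R$ in a number of arithmetic operations polynomial in $N$ and in the logarithm of the largest SNR. We have not optimized $0.99$, and our $c$ is very large, so the theorem improves on [2] only for large $N$.

## IV. Partial Decode-and-Forward with Lattice Combining

We prove Theorem III.2. If $\mathcal L$ is empty, then $q<4$ and there is nothing to prove. By scaling, we may let relay $i$ use power $49b_i$ and let the destination noise have variance $49$. We describe the code for one real symbol.

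**Source.** For each $s\in\mathcal L$, *layer* $s$ consists of independent variables $X_s\sim\mathcal N(0,3s^2/(qK))$ and $W_s\sim\mathcal N(0,1)$. Split the message into parts $m_s$. Draw the codewords of layer $s$ independently for each value of $(m_{s'})_{s'\ge s}$. The source sends $\sum_sX_s$, which has power at most $1$.

A relay with $a_i\ge\alpha$ can decode the layers with $s^2>qK/\alpha$, subtract them, and rescale and add noise to obtain
$$\tilde Y_i=\sqrt\alpha\sum_{s^2\le qK/\alpha}X_s+\tilde Z_i .$$
Here the $\tilde Z_i$ are independent standard Gaussians, and $\tilde Y_i$ has variance at most $5$. We call this the *residual at threshold* $\alpha$.

**Relays.** Each relay sends the sum of up to three signals.

1. *Digital.* For $s\in\mathcal A$, relay $i$ sends $W_s$ times the length of $(s_{i-1},s_i]\cap(s/2,s]$. By (3), $a(s)>0$, so these signals add up to $(s/2)W_s$. Every relay involved has $a_i\ge a(s)$ and decodes all layers $s'\ge s$.

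2. *Amplified.* Use threshold $q/(\sigma^2K)$. By (4) there are weights $0\le c_i\le\min\{\sqrt{b_i},1/(\sigma K)\}$ with sum $\sigma K$. Relay $i$ sends $c_i\tilde Y_i$. These signals add up to $\sqrt{qK}\sum_{s\le\sigma K}X_s$ plus noise of variance at most $1$.

3. *Lattice.* Use threshold $q/(\delta^2K)$. By (5) there are weights $0\le p_i\le\min\{1,b_i/\delta^2\}$ with sum $K$. Relay $i$ rounds $p_i\tilde Y_i$ at random, without bias, to a neighboring integer $J_i$ and sends $\delta J_i$. Rounding a number $z$ adds variance at most $|z|$. Hence $\mathbf EJ_i^2\le8p_i$. Given all layers, $J=\sum_iJ_i$ has mean $\delta^{-1}\sqrt{qK}\sum_{s\le\delta K}X_s$ and average variance at most $4K$.

The three powers are at most $b_i$, $5b_i$ and $8b_i$, so the sum has power below $49b_i$.

**First hop.** A relay of SNR at least $\alpha$ that knows the layers above $s$ can decode layer $s$ at rate
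$$\log\frac{4+u}{1+u}\ge\log4-u,\qquad u=\frac{qK}{s^2\alpha}.$$
Let $u_s$ and $R_s$ be these values for the weakest relay that must decode layer $s$, with $u_s=0$ if there is none. Summing geometric series and using (3) gives $\sum_su_s\le\frac43(3+2)$. Therefore
$$\sum_{s'>s}R_{s'}\ge\log(qK/s^2)-O(1),\qquad s\in\mathcal L\cup\{1/2\}.$$

**Second hop.** Let $\mathsf I_s$ be the information between the layers $s'\le s$ and $Y$, given the layers above $s$. By the usual analysis of superposition codes [20], joint decoding succeeds if the layers $s'\le s$ carry total rate below $\mathsf I_s$ for every $s$. The relays' private randomness can be fixed along with the codebook. Filling the highest layers first, we achieve the minimum of $\sum_sR_s$ and the numbers $\sum_{s'>s}R_{s'}+\mathsf I_s$. It therefore suffices to show
$$\mathsf I_s\ge\log(s^2/K)-O(1). \tag{6}$$

We use two facts. A Gaussian signal $P$ satisfies $\mathsf I(P;Y)\ge\log(\operatorname{Var}P/\mathbf E(Y-P)^2)$. An integer variable within mean square distance $v$ of a known quantity has entropy at most $\log(1+v)+O(1)$.

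*Case $s\in\mathcal A$.* Condition on all layer variables except $W_s$. Revealing $J$ costs at most $\log K+O(1)$. What remains of $Y$ is $(s/2)W_s$ plus noise of bounded variance, which gives (6).

*Case $s\le\sigma$.* Given the layers above $s$, the average variance of $J$ is at most $4K+4s^2/\delta^2\le5K$. So revealing $J$ again costs at most $\log K+O(1)$. What remains is an amplified signal of variance at least $3s^2$ plus noise of bounded variance.

*Case $\delta\le s<\delta K$.* Here $\delta/2\in\mathcal A$. By the chain rule,
$$\mathsf I_s\ge \mathsf I\big((X_{s'})_{s'\le s};Y\mid\text{layers above }s\big)+\mathsf I\big(W_{\delta/2};Y\mid\text{all other layer variables}\big).$$
In the first term, the Gaussian signal has variance at least $3s^2$. The lattice noise and the unknown digital signals have variance $O(K\delta^2)$. So this term is at least $\log(s^2/(K\delta^2))-O(1)$.

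In the second term, $Y/\delta$ determines $J$ up to bounded mean square error, so revealing $J$ costs only $O(1)$. This term is therefore at least $\log\delta^2-O(1)$. This proves (6) and Theorem III.2. ∎

## V. The Converse

We prove the upper bound in Theorem III.3. Fix any code and set $K=N^{0.02}$. Choose $Q$ so that $\log Q\le\mathsf I(X;Y)<\log 2Q$ and $q=QN^{-0.99}$ is a power of two. We show that $(q,K)$ is feasible when $N$ is large. The theorem then follows from Fano's inequality.

### A. Cuts that charge for noise

Define
$$\phi_H(v)=\mathsf h(S_H+Z(v)\mid X)-\mathsf h(Z(v)),\qquad \nu(v)=\phi_{\{1,\dots,N\}}(1)-\phi_{\{1,\dots,N\}}(v).$$
Thus $\phi_H(v)$ is the relay noise in $S_H$ that is visible above power $v$, and $\nu(v)$ is the total relay noise between powers $1$ and $v$.

The function $\phi_H$ is nonincreasing. The relays are independent given $X$, so $\phi_H(v)\le\log(1+B_H/v)$. Applying (2) given $X$ yields, for $1\le v\le v'$,
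$$\phi_H(v)\le\nu(v')-\nu(v)+\log(1+B_H/v'). \tag{7}$$

For a level $s$, put $T_s=S_{\Lambda(s)^c}+Z(s^2)$ and $Y'=T_s+S_{\Lambda(s)}+Z(s^2)$. Since $\mathsf h(Y)\le\mathsf h(Y')$,
$$\mathsf I(X;Y)\le\mathsf I(X;Y')+\log(2s^2)-\nu(2s^2).$$
The power of $S_{\Lambda(s)}$ is at most $s^2$, so $\mathsf I(X;Y'\mid T_s)\le\log2$. Hence
$$\log Q\le\mathsf I(X;T_s)+\log(4s^2)-\nu(s^2). \tag{8}$$

Define $x(s)=Q/(Ns^2a(s))$. We have $\mathsf I(X;T_s)\le\log(1+A_{\Lambda(s)^c})$. So for $8s^2\le Q$, (8) gives
$$A_{\Lambda(s)^c}\ge\frac{Q}{8s^2}\,e^{\nu(s^2)},\qquad x(s)\le8e^{-\nu(s^2)}. \tag{9}$$

The function $a(s)$ takes at most $N$ positive values. While it is constant, $x(s)$ drops by a factor $4$ per level. So the sum of $x(s)$ over these levels is at most $11N$. Consequently $(q',K)$ is feasible with $\sigma=0$ and $\delta=\infty$ whenever $q'\le Q/(11N^2K)$. This proves Theorem III.3 for bounded $N$. From now on $N$ is large.

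### B. Two information inequalities

Let $U_t=X+Z(1/t)$. The following lemmas are proved in the appendix.

**Lemma V.1.** Let $H_0,\dots,H_k$ be disjoint sets of relays with $A_{H_j}\le t/2$ for $j\ge1$. Put $O_0=(Y_i)_{i\in H_0}$ and $O_j=S_{H_j}+Z(v_j)$. Then
$$\mathsf I(X;O_0,\dots,O_k\mid U_t)\le\frac{A_{H_0}}t+\sum_{j\ge1}\frac{2A_{H_j}}t\,\phi_{H_j}(v_j).$$

**Lemma V.2 (the cost of combining).** Fix $0<\gamma\le1/10$ and $\lambda>4\gamma/(1-6\gamma)$, and let $N$ be large enough in terms of $\gamma$ and $\lambda$. Let $t\ge1$. Let $H_0,H$ be disjoint sets with $A_{H_0}\le2t$ and $a_i\le tN^{\gamma-1}$ for all $i\in H$. Then for every $v>0$,
$$\mathsf I\big(X;\,S_H+Z(v),\,(Y_i)_{i\in H_0}\big)\le\log t+\lambda\,\phi_H(vN^{-2/3})+O(1).$$

Fully cooperating relays could reach $\log(tN^\gamma)$ without forwarding any noise. Lemma V.2 says that a sum has to pay for the last factor $N^\gamma$.

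For $s\in\mathcal L$, define
$$t_s=\frac{QN^{-0.01}}{s^2}\ge1,\qquad G_s=\{i\notin\Lambda(s):a_i\ge t_s/N\}.$$
We call $G_s$ the cluster at level $s$. The other relays outside $\Lambda(s)$ have total SNR at most $t_s$. Note that $t_s/N=q/(s^2K)$ is the threshold in (4) and (5).

If $H$ and $H_0=\Lambda(s)^c\setminus H$ satisfy the hypotheses of Lemma V.2 with $t=t_s$, then (8) gives
$$0.01\log N+\nu(s^2)\le\lambda\,\phi_H(s^2N^{-2/3})+O(1). \tag{10}$$

Call $s\in\mathcal L$ *critical* if $x(s)\ge N^{-0.035}$. Equivalently, $a(s)\le t_sN^{-0.955}$.

### C. Noncritical levels

**Lemma V.3.** The sum of $x(s)$ over the noncritical levels of $\mathcal L$ is $\lesssim N^{-0.035}$.

*Proof.* Levels with $x(s)<N^{-3}$ contribute $O(N^{-2})$. List the other levels of $\mathcal L$ as $s^{(1)}<\dots<s^{(m)}$, where $m=O(N\log N)$. Put $k=\lceil2\log_2N\rceil$, and call $s^{(j)}$ *regular* if $k<j\le m-2k$.

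By (9), $A_{G_s}\ge Q/(16s^2)\ge t_s$. For regular $s$, let $t'_s$ be the power of two in $[2A_{G_s},4A_{G_s})$, and put
$$r_s=\phi_{G_s}(s^2N^{-2/3}),\qquad d_s=\mathsf h(U_{t_s'})-\mathsf h(U_{2t_s'})\ge0 .$$

*Step 1: summed over regular levels, $\sum|G_s|\lesssim N$ and $\sum(r_s+d_s)\lesssim1$.*

A member of $G_s$ has $QN^{-1.01}/s^2\le a_i\le QN^2/s^2$. It therefore belongs to $O(\log N)$ of the clusters, which gives the first bound.

For $s=s^{(j)}$ we have $s^{(j+k)}\ge N^2s$, and so $a(s^{(j+k)})<t_s/N$. Hence $G_s\subseteq\Lambda(s^{(j+k)})$ and $B_{G_s}\le N^{-4}(s^{(j+2k)})^2$. By (7),
$$r_s\le\nu\big((s^{(j+2k)})^2\big)-\nu\big((s^{(j-k)})^2\big)+N^{-4}.$$
These bounds telescope, and (9) gives $\sum r_s\le3k\log(8N^3)+1$.

Next, $Q/(8s^2)\le t'_s\le4QN^3/s^2$, so each power of two equals $t'_s$ for $O(\log N)$ levels. All of them lie in $[1,\bar t\,]$, where $\bar t$ is the power of two in $[4Na(s^{(1)}),8Na(s^{(1)}))$. The sum of $\mathsf h(U_t)-\mathsf h(U_{2t})$ over the powers of two in this range is
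$$\mathsf h(U_1)-\mathsf h(U_{2\bar t})\le\log(4\bar t)-\mathsf I(X;U_{2\bar t}).$$
Since $T_{s^{(1)}}$ is a degraded version of $U_{2\bar t}$, (8) bounds this by $\log(128/x(s^{(1)}))=O(\log N)$. Hence $\sum d_s\lesssim1$.

*Step 2: if $s$ is regular and $r_s\le1$, then $x(s)<N^{-0.09}$ and*
$$Q\le c\,s^2A_{G_s}(r_s+d_s). \tag{11}$$

If $x(s)\ge N^{-0.09}$, then (10) applies with $H=G_s$, $\gamma=0.1$ and $\lambda=2$. It contradicts $r_s\le1$.

For (11), write $t=t'_s$. Let $O$ consist of $S_{G_s}+Z(s^2)$ and the observations of the other relays outside $\Lambda(s)$. By Lemma V.1,
$$\iota:=\mathsf I(X;O\mid U_t)\le r_s+t_s/t\le2 .$$
Put $\Delta=\mathsf h(U_t\mid O)-\mathsf h(U_{2t}\mid O)$. Then
$$\Delta=d_s+\mathsf I(U_{2t};O)-\mathsf I(U_t;O)\le d_s+\iota .$$
Writing $U_t=U_{2t}+Z(1/(2t))$, the EPI gives $\mathsf h(U_t\mid O)\ge\mathsf h(Z(1/(2t)))-\log\Delta$. Therefore
$$\mathsf I(X;O)=\mathsf I(U_t;O)+\iota\le\log(4t\Delta)+2 .$$
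By (8), $Q/s^2\le c\,(t(r_s+d_s)+t_s)$. The term $t_s=N^{-0.01}Q/s^2$ can be absorbed on the left, which proves (11).

*Step 3: summation.* By (11), $x(s)\le c|G_s|(r_s+d_s)/N$. So the regular levels with $r_s+d_s\le N^{-0.04}$ contribute $\lesssim N^{-0.04}$. The other regular levels with $r_s\le1$ number $\lesssim N^{0.04}$ and contribute $\lesssim N^{-0.05}$. The remaining listed levels number $\lesssim1$, and each noncritical one contributes less than $N^{-0.035}$. ∎

### D. Critical levels

**Lemma V.4.** Let $s$ be critical.

1. If $s^2\le N^{0.8}$, then (4) holds with $\sigma=s$.
2. If $s^2\ge N^{2/3}$, then (5) holds with $\delta=s$.
3. If $s^2\ge N^{2/3}$, then every critical $s'>s$ has $a(s')\ge t_s/N$.

*Proof.* In each part, $H_0=\Lambda(s)^c\setminus H$.

1) Suppose (4) fails, and let $H=\{i\in G_s:\sqrt{b_i}\le1/(sK)\}$. Then $\sum_H\sqrt{b_i}<sK$ and $|G_s\setminus H|<s^2K^2\le N^{0.84}$. So $A_{H_0}\le2t_s$.

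Give each $i\in H$ its own noise variance $v_i=s\sqrt{b_i}/K$. Then
$$\sum_H v_i\le s^2,\qquad \sum_H\phi_{\{i\}}(v_i)\le\sum_H b_i/v_i\le K^2 .$$
Lemma V.1, applied to these singletons, gives
$$\mathsf I(X;T_s)\le\log(1+t_s)+2+2N^{-0.955}K^2 .$$
This contradicts (8).

For the other two parts, use (10) with $\gamma=0.045$ and $\lambda=1/4$. Since $s^2\ge N^{2/3}$, it gives
$$0.01\log N+\nu(s^2)\le\tfrac14\phi_H(1)+O(1). \tag{12}$$
In particular, $\phi_H(1)\ge0.04\log N-O(1)$.

2) Suppose (5) fails, and let $H=\{i\in G_s:b_i\le s^2\}$. Then $B_H<Ks^2$ and $|G_s\setminus H|<K$, so $A_{H_0}\le2t_s$ and (12) applies. By (7), $\nu(s^2)\ge\phi_H(1)-0.02\log N-O(1)$. Now (12) gives $\frac34\phi_H(1)\le0.01\log N+O(1)$, a contradiction.

3) Take $H=G_s$. If $a(s')<t_s/N$, then $H\subseteq\Lambda(s')$ and $B_H\le s'^2$. By (7) and (9),
$$\phi_H(1)\le\nu(s'^2)+\log2\le0.035\log N+O(1),$$
again a contradiction. ∎

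*Proof of Theorem III.3.* If $s$ is critical and $s^2\ge N^{2/3}$, then by part 3 every critical $s'>s$ satisfies $x(s')\le N^{0.01}s^2/s'^2$. Hence $s'^2\le N^{0.045}s^2$. So some level $s^*$ with $N^{2/3}\le s^{*2}\le N^{0.8}$ is not critical.

Let $\sigma$ be the largest critical level below $s^*$, or $0$ if there is none. Let $\delta$ be the smallest critical level above $s^*$, or $\infty$ if there is none. Then $\delta\ge\max(2,4\sigma)$, and parts 1 and 2 give (4) and (5).

The terms of (3) equal $N^{0.03}x(s)$. By Lemma V.3, the noncritical ones sum to at most $1$. A critical level in $\mathcal A$ has $s\ge\delta K$ and, by part 3, $a(s)\ge q/(\delta^2K)$. These terms sum to at most $\sum_{s\ge\delta K}\delta^2K^2/s^2\le4/3$. Thus $(q,K)$ is feasible, and $R\ge\log Q-0.99\log N$. The lower bound on $C$ is Theorem III.2. ∎

### E. Discussion

*Why the cutset bound does not suffice.* Take $a_i=4^{N-i}$ and $b_i=4^i$. Independent inputs give $\overline C\ge(N-1)\log4$. Suppose a code has $Q\ge4^N/N$. Since $A_{\Lambda(s)^c}\le c\,4^N/s^2$, there are $N-O(\log N)$ regular levels. One of them has $r_s+d_s\lesssim1/N$, and (11) gives $Q\lesssim4^N/N$. So here $\overline C-C\ge\log N-O(\log\log N)$.

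*Where the uncertainty remains.* Let every $b_i$ equal the same power of four $b\ge N$. Let $a_1\ge N^2b$, and let $a_i=N$ for $i\ge2$. The pair $(q,K)=(N^{3/2}b/8,\sqrt N)$ is feasible with $\sigma=0$ and $\delta=\sqrt b$.

For an upper bound, let $H=\{2,\dots,N\}$. At $s=\sqrt b$, (8) and Lemma V.2 with $\gamma=0.1$ and $\lambda=1.1$ give $\log Q\le\log(N^{1.9}b)+1.1\,\phi_H(1)+O(1)$. At the first level above $N\sqrt b$, (7) and (8) give $\log Q\le\log(N^2b)-\phi_H(1)+O(1)$. Together,
$$1.5\log N-c\le C-\log b\le1.96\log N+c .$$
We expect the lower bound to have the right leading constant, but we cannot prove it.

## VI. Conclusion

We approximated the capacity of every Gaussian diamond network within $0.99\log N+O(1)$ bits, which no comparison with the cutset bound can do. The result one would most want is a gap independent of $N$. We have neither proved nor disproved that, and even $o(\log N)$ remains open. The obstacle for our method is that Lemma V.2 charges a cluster only for the last part of its array gain. A sharp version covering all gains between $1$ and $N$ seems to be the natural next step.

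## Appendix

Suppose $U,O_0,\dots,O_k$ are independent given $X$. For any kernels $P'_j$,
$$I(X;O_0,\dots,O_k\mid U)\le\sum_j\mathbf E\,D\big(P_{O_j|X}\,\big\|\,P'_j(\cdot\mid U)\big). \tag{13}$$
For $O_0=(Y_i)_{i\in H_0}$ we always take $P_0'(\cdot\mid u)$ to be the law of $O_0$ when the source sends $u$. Its term is then $\frac12A_{H_0}\mathbf E|U-X|^2$.

### A. Proof of Lemma V.1

Fix $j\ge1$, and put $A=A_{H_j}$ and $\rho=A/t\le1/2$. The output $O_j$ is a randomized function of the sufficient statistic $\bar Y=X+Z(1/A)$. Let $P_j'(\cdot\mid u)$ be its law when $\bar Y=u+Z(1/A-1/t)$.

Given $X=x$ and $O_j=o$, let $f$ be the density of $\sqrt A(\bar Y-x)$ with respect to the standard Gaussian law. Put $Tf(w)=\mathbf Ef(\sqrt\rho\,w+Z(1-\rho))$. Then
$$\frac{P_j'(o\mid x+w/\sqrt t)}{P_{O_j|X}(o\mid x)}=Tf(w).$$
Borell's reverse hypercontractivity [16] states that, under the standard Gaussian law,
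$$\mathbf E\log Tf\ge(1-\rho)^{-1}\log\mathbf Ef^{1-\rho}.$$
By Jensen's inequality, $\log\mathbf Ef^{1-\rho}\ge-\rho\,\mathbf E[f\log f]$. Averaging over $x$ and $o$, the $j$th term of (13) is at most
$$2\rho\,I(\bar Y;O_j\mid X)\le 2\rho\cdot\tfrac n2\phi_{H_j}(v_j).\qquad∎$$

### B. Proof of Lemma V.2

Put
$$\epsilon=N^{-\gamma},\quad a=\frac t{\epsilon N},\quad y=\lfloor(\epsilon^2N)^{1/4}\rfloor,\quad M=y^4,\quad N'=\lceil N/M\rceil,\quad\rho=\frac{Ma}t\le\epsilon .$$
A relay can degrade its own observation. So we may assume that all relays in $H$ have SNR exactly $a$ and may use private randomness. Add silent relays so that $|H|=MN'\le2N$.

Arrange these relays in $M$ rows and $N'$ columns, and permute each row independently at random. Split $Z(v)$ equally among the columns. The *output* of a column is the list of its relays, together with the sum of their signals and its share of the noise. The outputs determine $S_H+Z(v)$. They have the same law, and they are independent given $X$ and the permutations.

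Fix $X=x$ and one column, with output $O$. Let $Z_r$ be the noise of its relay in row $r$, and put
$$Z'_r=\sqrt\rho\,Z_r+Z(1),\qquad W_r=Z_r-\mathbf E[Z_r\mid Z_r']\sim\mathcal N(0,\varsigma^2I),\qquad\varsigma^2=\frac1{1+\rho}.$$
Let $\omega_r$ consist of that relay's identity, its private randomness, $Z_r'$ and $W_r$. The $\omega_r$ are independent. Let $\Omega$ consist of all the identities and all the $Z'_r$. Define
$$g=\mathbf E\Big[\sum_rW_r\,\Big|\,O,\Omega\Big],\qquad F=\frac1M\,\mathbf E[gg^{\mathsf T}]\preceq I .$$
Let $\Pi$ project onto the eigenspaces of $F$ with eigenvalues at least $\epsilon$, and let $D$ be its rank. Both depend on $x$. Put $\bar D=\mathbf E[D]/n$, averaged over $X$. We prove
$$\mathsf I\big(X;S_H+Z(v),(Y_i)_{i\in H_0}\big)\le\log t+\gamma\bar D\log N+O(1), \tag{14}$$
$$\phi_H(vN^{-2/3})\ge\bar D\Big(\frac{1-6\gamma}4\log N-O(\log\log N)\Big). \tag{15}$$
Together these give the lemma.

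**Step 1: proof of (14).** Let $U=X+\Sigma^{1/2}\beta$, where $\beta$ is standard Gaussian and $\Sigma=(I-\Pi+\epsilon\Pi)/t$. Although $\Sigma$ depends on $X$, we know $\mathsf h(U\mid X)$ exactly, and $\mathsf h(U)\le\mathsf h(Z(2))$. Hence
$$\mathsf I(X;U)\le\log(2t)+\gamma\bar D\log N .$$
Apply (13) given the permutations, taking $P'(\cdot\mid u)$ to be the law of a column's output when the source sends $u$. The relays in $H_0$ contribute at most $n$. It remains to show that the columns contribute $O(n)$.

Put $z=(a\Sigma)^{1/2}\sum_rZ_r$. By the Gaussian change of measure, the average divergence for one column is
$$\tfrac12\mathbf E|z|^2-\mathbf E\,\Phi(\beta,O),\qquad \Phi(w,O)=\log\mathbf E[e^{w\cdot z}\mid O],$$
where $\beta$ is independent of $O$.

Let $(B_\theta)_{0\le\theta\le1}$ be an independent standard Brownian motion. Let $m_\theta$ be the conditional mean of $z$ given $O$ and the path $(\theta'z+B_{\theta'})_{\theta'\le\theta}$. By the innovations theorem,
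$$\tilde\beta=B_1+\int_0^1(z-m_\theta)\,d\theta$$
is standard Gaussian and independent of $O$. It is a function of $O$ and the observed path.

Put $\mathcal E=\int_0^1\mathbf E|z-m_\theta|^2d\theta$. Then $\mathbf E[\tilde\beta\cdot z]=\mathcal E$. By Duncan's theorem [17], the information between $z$ and the path given $O$ is $\mathcal E/2$. The Gibbs variational inequality now gives
$$\mathbf E\,\Phi(\tilde\beta,O)\ge\mathbf E[\tilde\beta\cdot z]-I(z;\tilde\beta\mid O)\ge\mathcal E/2 .$$
So the divergence is at most $\frac12\int_0^1\mathbf E|m_\theta|^2d\theta\le\frac12\mathbf E|m_1|^2$, where $m_1=\mathbf E[z\mid O,z+B_1]$.

Since $Ma\Sigma\preceq\rho I$, the vector $z+B_1$ can be generated from $\sum_rZ_r'$ and independent noise. By Jensen's inequality,
$$\mathbf E|m_1|^2\le\mathbf E\big|\mathbf E[z\mid O,\Omega]\big|^2\le Ma\operatorname{tr}\big(\Sigma(\rho I+F)\big)\le\frac{2Ma\epsilon n}t=\frac{2Mn}N .$$
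The $N'$ columns therefore contribute at most $2n$. This proves (14).

**Step 2: a partial sum reveals a linear statistic.** Keep $x$ fixed and assume $D\ge1$. Let $\zeta\in\mathbb R^D$ be $\Pi g$, normalized so that $\mathbf E\zeta\zeta^{\mathsf T}=I$. Then $\mathbf E\zeta=0$, and
$$\Xi=\mathbf E\Big[\zeta\sum_rW_r^{\mathsf T}\Big]\quad\text{satisfies}\quad\Xi\Xi^{\mathsf T}\succeq\epsilon MI .$$
Put $\zeta_r=\mathbf E[\zeta\mid\omega_r]$, so that $\sum_r\mathbf E|\zeta_r|^2\le D$.

Split the column's share of the noise into $y^2$ i.i.d. pieces, and call the first one $Z^*$. Its variance is $v/(N'y^2)\ge vN^{-2/3}$. Choose distinct rows $J=(J_1,\dots,J_{y^3})$ uniformly at random, and put $\mathcal C=(J,\Omega)$. Let $S^*$ be $Z^*$ plus the signals of the chosen rows. Define
$$L=\sum_j\zeta_{J_j},\qquad\hat\zeta=\mathbf E[\zeta\mid J,\omega_J,Z^*].$$
Because $\zeta$ depends on the signals only through their sum, $\hat\zeta$ is a function of $\mathcal C$ and $S^*$.

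Consider the orthogonal Hoeffding decomposition of $\zeta$ in the $\omega_r$ and the noise pieces. A component involving two or more rows survives in $\hat\zeta$ with probability at most $y^{-2}$. By symmetry, the components whose only noise piece is $Z^*$ have total energy at most $D/y^2$. The remaining surviving components make up $L$. Hence $\mathbf E|\hat\zeta-L|^2\le2D/y^2$.

From here on, $Z(u)$ is $D$-dimensional. Define
$$\psi_u(k)=h\big(\zeta_{J_1}+\dots+\zeta_{J_k}+Z(u)\mid\mathcal C\big)-h(Z(u)),\qquad\Psi=\psi_{y^{-2}}(y^3).$$
Given $\mathcal C$ and $S^*$, the vector $L+Z(y^{-2})$ is known up to mean square error $3D/y^2$. Therefore
$$\Psi\le I(\omega_J;S^*\mid\mathcal C)+\tfrac D2\log3 . \tag{16}$$
Dropping conditioning and adding independent terms both increase entropy. So the average over $X$ of the information in (16) is at most $\frac n2\phi_H(vN^{-2/3})$.

**Step 3: the statistic has large entropy.** By (2) and the symmetry of $J$, $\psi_u$ is concave. It vanishes at $0$ and is at most $\frac D2\log(1+1/u)$. Hence
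$$\psi_u(k)-\psi_u(k-1)\le\frac D{2k}\log(1+1/u). \tag{17}$$

We now correlate the first $y^2$ chosen rows. Let $\tau=1/(y\log N)$. For $j\le y^2$, set
$$W_{J_j}=\sqrt\tau\,W_0+\sqrt{1-\tau}\,W_j',$$
where $W_0$ and the $W_j'$ are fresh independent $\mathcal N(0,\varsigma^2I_n)$ vectors. Each row keeps its marginal law. Let $L_1$ be the sum of these $y^2$ terms $\zeta_{J_j}$, and let $L_0$ be the sum of the others. Put $\tilde L=L_1+L_0+Z(y^{-2})$. We bound $h(\tilde L\mid\mathcal C)$ in both directions.

*Upper bound.* Split $\tilde L$ into $y^2$ groups. Each has one term of $L_1$, $y-1$ terms of $L_0$, and noise $Z(y^{-4})$. The groups are independent given $W_0$ and $\mathcal C$. The EPI implies that $I(W_0;T)\le\tau I(W_{J_j};T)$ for any output $T$ of a channel with input $W_{J_j}$. With (17), this gives
$$I(W_0;\tilde L\mid\mathcal C)\le y^2\tau\frac D{2y}\log(1+y^4)=O(D).$$

Given $W_0$ and $\mathcal C$, all the terms are independent. By (2), adding $L_1$ to $L_0+Z(y^{-2})$ raises its conditional entropy by at most the sum of the $y^2$ separate increases. Drop the conditioning on $W_0$ in each increase and apply (17). The total is at most
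$$y^2\cdot\frac{D\log(1+y^2)}{2(y^3-y^2)}=O(D).$$
Consequently,
$$h(\tilde L\mid\mathcal C)-h(Z(y^{-2}))\le\Psi+O(D). \tag{18}$$

*Lower bound.* Since $L_0$ is independent of $L_1$ given $\mathcal C$, and $W_0$ is independent of $\mathcal C$, the left side of (18) is at least $I(W_0;L_1+Z(y^{-2}))$.

Let $\bar\zeta(w)=M^{-1}\sum_r\mathbf E[\zeta_r\mid W_r=w]$. It has mean zero and energy at most $D/M$, and its linear Hermite part is $\Xi w/(M\varsigma^2)$. The conditional mean $\mathbf E[L_1\mid W_0]$ is obtained from $y^2\bar\zeta(W_0)$ by multiplying the Hermite part of degree $k$ by $\tau^{k/2}$. Since $M=y^4$, we get the following decomposition of $L_1$.

- The linear part is Gaussian, with covariance at least $\tau\epsilon I$.
- The parts of degree two and higher have energy at most $\tau^2D\le D/y^2$.
- The remainder $L_1-\mathbf E[L_1\mid W_0]$ has energy at most $y^2D/M=D/y^2$, because rows sampled without replacement give nonpositively correlated terms.

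Thus $L_1+Z(y^{-2})$ determines the linear part up to mean square error $3D/y^2$, and
$$I\big(W_0;L_1+Z(y^{-2})\big)\ge\frac D2\log\frac{\tau\epsilon y^2}3=\frac D2\log\frac{\epsilon y}{3\log N}.$$
Combine this with (16) and (18), and average over $X$. Since $\epsilon y$ is of order $N^{(1-6\gamma)/4}$, we obtain (15). ∎

## References

[1] B. Chern and A. Özgür, "Achieving the capacity of the N-relay Gaussian diamond network within log N bits," arXiv:1207.5660.

[2] J. Li and Y.-H. Kim, "Partial decode–forward relaying for the Gaussian two-hop relay network," arXiv:1508.00443.

[3] A. S. Avestimehr, S. Diggavi and D. Tse, "Wireless network information flow: a deterministic approach," arXiv:0906.5394.

[4] S. H. Lim, Y.-H. Kim, A. El Gamal and S.-Y. Chung, "Noisy network coding," *IEEE Trans. Inf. Theory*, 2011.

[5] B. Schein and R. Gallager, "The Gaussian parallel relay network," *Proc. ISIT*, 2000.

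[6] A. Sengupta, I-H. Wang and C. Fragouli, "Cooperative relaying at finite SNR: role of quantize-map-and-forward," arXiv:1307.4799.

[7] U. Niesen and S. Diggavi, "The approximate capacity of the Gaussian N-relay diamond network," arXiv:1008.3813.

[8] R. Wydaeghe, "The uncomputability of Gaussian network capacity," arXiv:2612.51166.

[9] X. Wu and A. Özgür, "Cut-set bound is loose for Gaussian relay networks," arXiv:1606.01374.

[10] J. Liu and A. Özgür, "Capacity upper bounds for the relay channel via reverse hypercontractivity," arXiv:1811.11303.

[11] J. Liu, R. van Handel and S. Verdú, "Second-order converses via reverse hypercontractivity," arXiv:1812.10129.

[12] D. Gündüz, Y. Liu and Y. Liu, "An improved upper bound on the capacity of the primitive diamond relay channel," arXiv:2610.12034.

[13] B. Nazer and M. Gastpar, "Computation over multiple-access channels," *IEEE Trans. Inf. Theory*, 2007.

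[14] M. Braverman, S. Garg and D. Woodruff, "The coin problem with applications to data streams," *Proc. FOCS*, 2020.

[15] M. Madiman, "On the entropy of sums," *Proc. ITW*, 2008.

[16] C. Borell, "Positivity improving operators and hypercontractivity," *Math. Z.*, 1982.

[17] T. E. Duncan, "On the calculation of mutual information," *SIAM J. Appl. Math.*, 1970.

[18] R. Eldan, "Gaussian-width gradient complexity, reverse log-Sobolev inequalities and nonlinear large deviations," *Geom. Funct. Anal.*, 2018.

[19] M. Madiman and A. Barron, "Generalized entropy power inequalities and monotonicity properties of information," *IEEE Trans. Inf. Theory*, 2007.

[20] A. El Gamal and Y.-H. Kim, *Network Information Theory*, Cambridge University Press, 2011.
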